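\documentclass[11pt]{article}

\usepackage[letterpaper,left=1.25in,right=1.25in,top=1in,bottom=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[section]
\newcommand{\del}{\backslash}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\rw}{\operatorname{rw}}
\newcommand{\bw}{\operatorname{bw}}
\newcommand{\rsn}{\operatorname{rsn}}
\newcommand{\mmw}{\operatorname{mmw}}
\newcommand{\cutrk}{\operatorname{cutrk}}
\newcommand{\rank}{\operatorname{rank}}

\title{Rank-width, Branch-width and Separation Number:\\ Optimal Induced Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{cut-rank} of a vertex set $X$ in a graph is the binary rank of the
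adjacency matrix between $X$ and its complement. We prove that every graph of
rank-width $k\ge1$ has an induced subgraph, on $n\ge2$ vertices, in which every
set $X$ of at most $n/2$ vertices has cut-rank at least $k|X|/n$. This is best
possible up to an additive constant in $k$. It follows that a graph has
rank-width at most $3a$ if all its induced subgraphs have balanced cuts of
cut-rank at most $a$. The previously known coefficient, due to Anand, was $72$.
The coefficient $3$ is optimal, and we also find the optimal coefficient for
every weaker notion of balance. The expansion theorem holds for all symmetric
linking functions. In particular, it holds for the branch-width of every
matroid, representable or not.
\end{abstract}

\section{Introduction}

We consider only finite simple graphs and finite matroids. Let $G$ be a graph on
$n$ vertices with adjacency matrix $A_G$. For $X\subseteq V(G)$, the
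\emph{cut-rank} $\cutrk_G(X)$ is the rank over $\mathrm{GF}(2)$ of the submatrix
$A_G[X,V(G)\setminus X]$. For $0<\beta\le1/3$, call $X$ \emph{$\beta$-balanced}
if $\beta n\le|X|\le(1-\beta)n$. The \emph{rank separation number}
$\rsn_\beta(G)$ is the least integer $a\ge0$ for which each induced subgraph $H$
with at least two vertices has a $\beta$-balanced set $X$ with
$\cutrk_H(X)\le a$. We abbreviate $\rsn_{1/3}$ to $\rsn$.

This is the dense counterpart of the separation number $\sn(G)$, which is
defined through balanced vertex separations of subgraphs. Dvo\v{r}\'ak and
Norin~\cite{DN19} proved that the treewidth of a graph satisfies
$\tw(G)\le15\sn(G)$. Chen~\cite{Chen26} recently obtained
$\tw(G)\le4\sn(G)-2$ and showed that the coefficient $4$ cannot be lowered.

The dense counterpart of treewidth is the rank-width $\rw(G)$ of Oum and
Seymour~\cite{OS06}. They proved that a graph of rank-width greater than $k$ has
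a \emph{well-linked} set of size $k$, that is, a set $W$ with
\begin{equation}\label{eq:well-linked}
 \cutrk_G(X)\ge\min\{|X\cap W|,|W\setminus X|\}\qquad\text{for all }X\subseteq V(G).
\end{equation}
Thus $G$ is an expander with respect to a suitable vertex weighting of total
weight $k$. This says nothing directly about $\rsn(G)$, because $W$ may be a
negligible part of $V(G)$. Anand established a linear bound in the unweighted
setting.

\begin{theorem}[Anand~\cite{Anand25}]\label{thm:anand}
If $\rw(G)\ge72r$ for a positive integer $r$, then $\rsn(G)\ge r$.
\end{theorem}

Our main result is that, after passing to an induced subgraph, the weight in
\eqref{eq:well-linked} can be spread uniformly over all vertices with no loss.

\begin{theorem}\label{thm:expander}
Every graph of rank-width $k\ge1$ has an induced subgraph $H$ with at least two
vertices such that
\[
 \cutrk_H(X)\ge k\cdot\frac{|X|}{|V(H)|}
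 \qquad\text{for all }X\subseteq V(H)\text{ with }|X|\le|V(H)|/2.
\]
\end{theorem}

\begin{corollary}\label{cor:balanced}
For every graph $G$ and every $0<\beta\le1/3$,
\[
 \rsn_\beta(G)\le\rw(G)\le\rsn_\beta(G)/\beta.
\]
In particular, $\rw(G)\le3\rsn(G)$.
\end{corollary}

A single family of graphs shows that the coefficient $1/\beta$ is optimal for
all $\beta$ at once.

\begin{theorem}\label{thm:lower-bound}
For each integer $t\ge3$ there is a graph $G_t$ such that
\[
 \rw(G_t)\ge t\qquad\text{and}\qquad
 \rsn_\beta(G_t)\le\beta t+3\quad\text{for all }0<\beta\le1/3.
\]
\end{theorem}

Taking $\beta=1/3$, we also see that the factor $k$ in
Theorem~\ref{thm:expander} cannot be replaced by $k+10$.

The proof of Theorem~\ref{thm:expander} needs only a submodular inequality, so it
applies to arbitrary matroids. For a matroid $M$, write
$\lambda_M(X):=r_M(X)+r_M(E(M)\setminus X)-r(M)$. By the branch-width of $M$ we
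mean that of $\lambda_M$; some authors add $1$ to both.

\begin{theorem}\label{thm:matroid}
Every matroid of branch-width $k\ge1$ has a minor $N$ with at least two elements
such that
\[
 \lambda_N(X)\ge k\cdot\frac{|X|}{|E(N)|}
 \qquad\text{for all }X\subseteq E(N)\text{ with }|X|\le|E(N)|/2.
\]
\end{theorem}

Two ideas in our proof come from Dvo\v{r}\'ak and Norin~\cite{DN19} and
Chen~\cite{Chen26}. One is to minimize the size of a highly connected region plus
a multiple of the size of its boundary. The other is to attach to that region a
``cloud'' of elements which represents the boundary. Their clouds are supports of
network flows. We grow a cloud one element at a time using submodularity
(Lemma~\ref{lem:cloud}), and obtain an exact inequality comparing cuts of the
substructure with cuts of the whole. A suitable choice of the multiplier then
keeps every relevant cut below the order of a tangle. In particular, we do not
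have to leave room for the boundary to grow, as is done in~\cite{Chen26}.
Section~\ref{sec:upper-bound} completes this argument. The construction in
Section~\ref{sec:lower-bound} uses subdivisions of rapidly increasing lengths, an
idea also taken from~\cite{Chen26}.

For rank-width, the existence of a linear bound is Theorem~\ref{thm:anand}. What
is new here is the sharp form of the bound, for expansion and for each balance
ratio, and its extension to all linking functions. We do not improve Chen's bound
for treewidth. We also do not know whether Theorem~\ref{thm:matroid} is sharp, or
whether Theorem~\ref{thm:expander} can be strengthened when $H$ is allowed to be
a vertex-minor.

\section{Preliminaries}\label{sec:preliminaries}

Let $V$ be a finite set. A \emph{connectivity function} on $V$ is an
integer-valued submodular function $\lambda$ on the subsets of $V$ with
$\lambda(\emptyset)=0$ and $\lambda(X)=\lambda(V\setminus X)$ for all $X$. A
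\emph{branch-decomposition} of $\lambda$ is a tree with leaf set $V$ whose other
nodes have degree three. Each edge of the tree splits $V$ into two sets $X$ and
$V\setminus X$, and has \emph{width} $\lambda(X)$. The \emph{branch-width}
$\bw(\lambda)$ is the least $k$ for which some branch-decomposition has all edges
of width at most $k$. It is $0$ if $|V|\le1$. The \emph{rank-width} of a graph
$G$ is $\rw(G):=\bw(\cutrk_G)$.

A \emph{tangle of order $k$} of $\lambda$ is a family $\mathcal T$ of sets $X$
with $\lambda(X)<k$ such that
\begin{enumerate}
\item[(T1)] if $\lambda(X)<k$, then $X\in\mathcal T$ or $V\setminus X\in\mathcal T$;
\item[(T2)] no three members of $\mathcal T$, not necessarily distinct, have union $V$;
\item[(T3)] $V\setminus\{v\}\notin\mathcal T$ for every $v\in V$.
\end{enumerate}
The following duality theorem is the only substantial result that we quote. See
\cite{GGRW06} for a treatment in the language of connectivity functions.

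\begin{theorem}[Robertson--Seymour~\cite{RS91}]\label{thm:duality}
A connectivity function of branch-width $k\ge1$ has a tangle of order $k$.
\end{theorem}

To speak of induced substructures, we need a function of two sets. A
\emph{(symmetric) linking function} on $V$ assigns an integer $\rho(X,Y)$ to each
pair of disjoint subsets of $V$, subject to the following conditions.
\begin{enumerate}
\item[(L1)] $\rho(X,Y)=\rho(Y,X)$ and $0\le\rho(X,Y)\le|X|$.
\item[(L2)] $\rho(X,Y)\le\rho(X,Y')$ whenever $Y\subseteq Y'$.
\item[(L3)] $\rho(X,Y)+\rho(X',Y')\ge\rho(X\cap X',Y\cup Y')+\rho(X\cup X',Y\cap Y')$.
\end{enumerate}
Apart from symmetry and disjointness, these are the axioms for the rank function
of a linking system~\cite{Schrijver79}, or bimatroid~\cite{Kung78}. For
$F\subseteq V$, set
\[
 \lambda_F(X):=\rho(X,F\setminus X)\qquad\text{for }X\subseteq F.
\]
By (L1) and (L3), $\lambda_F$ is a connectivity function on $F$. We write
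$\lambda$ for $\lambda_V$.

The next lemma records two standard sources of linking functions.

\begin{lemma}\label{lem:examples}\leavevmode
\begin{enumerate}
\item[(1)] Let $A$ be a $V\times V$ matrix over a field such that
$\rank A[X,Y]=\rank A[Y,X]$ for all disjoint $X,Y\subseteq V$. Then
$\rho(X,Y):=\rank A[X,Y]$ is a linking function.
\item[(2)] For every matroid $M$ there is a linking function on $E(M)$ with the
following property. For each $F\subseteq E(M)$, some minor $N$ of $M$ with ground
set $F$ satisfies $\lambda_F=\lambda_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be a matroid with ground set $E$, rank function $r$ and a basis $B$. For
$I\subseteq B$ and $J\subseteq E\setminus B$, define
\[
 b(I,J):=r((B\setminus I)\cup J)-|B\setminus I|.
\]
This is the rank of $J$ in the matroid $M/(B\setminus I)$, which has rank $|I|$.
Hence $0\le b(I,J)\le\min\{|I|,|J|\}$, and $b$ is nondecreasing in both
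arguments. Submodularity of $r$, applied to $(B\setminus I)\cup J$ and
$(B\setminus I')\cup J'$, gives
\begin{equation}\label{eq:bimatroid}
 b(I,J)+b(I',J')\ge b(I\cap I',J\cup J')+b(I\cup I',J\cap J').
\end{equation}

For (1), append an identity matrix to $A$. Let $M$ be the column matroid of the
result, and let $B$ consist of the new columns, indexed by the rows of $A$. Then
$b(I,J)=\rank A[I,J]$, so \eqref{eq:bimatroid} is (L3). Conditions (L1) and (L2)
are immediate.

For (2), define
\[
 \rho(X,Y):=b(X\cap B,Y\setminus B)+b(Y\cap B,X\setminus B).
\]
This function is symmetric and is at most $|X\cap B|+|X\setminus B|=|X|$. It
inherits (L2) and (L3) from $b$. Given $F\subseteq E$, let $N$ be the restriction
of $M/(B\setminus F)$ to $F$. If $(X,Y)$ is a partition of $F$, then
$Y\cup(B\setminus F)=(B\setminus X)\cup(Y\setminus B)$, and therefore
\[
 r_N(Y)=b(X\cap B,Y\setminus B)+|Y\cap B|.
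\]
The same holds with $X$ and $Y$ exchanged. Since $r(N)=|F\cap B|$, adding the two
equations gives $\lambda_N(X)=\rho(X,Y)$.
\end{proof}

For the rest of this section, fix a linking function $\rho$ on $V$. Given a
tangle $\mathcal T$ of $\lambda$, call a set $R$ \emph{large} if
$V\setminus R\in\mathcal T$.

\begin{lemma}\label{lem:large}
The large sets of a tangle of order $k\ge1$ satisfy the following.
\begin{enumerate}
\item[(1)] $V$ is large.
\item[(2)] If $R$ is large, $R\subseteq X\cup Y$, $\lambda(X)<k$ and
$\lambda(Y)<k$, then $X$ or $Y$ is large.
\item[(3)] Every large set has at least $\max\{2,k\}$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
By (T2) we have $V\notin\mathcal T$, so (T1) gives (1). If (2) fails, then $X$,
$Y$ and $V\setminus R$ all belong to $\mathcal T$, contrary to (T2). By (T2) and
(T3), no set with at most one element is large. Suppose that some large set has
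fewer than $k$ elements, and choose a smallest one. Split it into two nonempty
parts. By (L1), $\lambda$ is less than $k$ on both parts, so one of them is large
by (2). This contradiction proves (3).
\end{proof}

For an integer $m\ge1$ and a set $X\subseteq V$, define
\[
 \Psi_m(X):=|X|+m\lambda(X).
\]
In the next lemma, $F\setminus R$ is the cloud attached to $R$.

\begin{lemma}\label{lem:cloud}
Let $m\ge1$ be an integer, and let $R\subseteq V$ satisfy
$\Psi_m(R)\le\Psi_m(X)$ for all $X$ with $R\subseteq X\subseteq V$. Then there is
a set $F$ with $R\subseteq F\subseteq V$ such that
\begin{enumerate}
\item[(1)] $|F|=\Psi_m(R)$; and
\item[(2)] $\Psi_m(A\cap R)\le|A|+m\lambda_F(A)$ for every $A\subseteq F$.
\end{enumerate}
\end{lemma}

\begin{proof}
For disjoint sets $X$ and $Y$, put $\psi(X,Y):=|X|+m\rho(X,Y)$. This function is
integer-valued and satisfies the inequality in (L3). Call a set $F\supseteq R$
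\emph{full} if
\begin{equation}\label{eq:full}
 \psi(X,F\setminus X)\ge|F|\qquad\text{whenever }R\subseteq X\subseteq F.
\end{equation}
The set $R$ is full, so we may choose a maximal full set $F$. Call $X$
\emph{tight} if $R\subseteq X\subseteq F$ and equality holds in \eqref{eq:full}.
The set $F$ is tight. By (L3) and \eqref{eq:full}, the intersection of two tight
sets is tight. Hence there is a tight set $T$ contained in all the others.

\begin{claim}\label{clm:spanned}
For each $v\in V\setminus F$, we have
$\rho(T,(F\setminus T)\cup\{v\})=\rho(T,F\setminus T)$.
\end{claim}

\begin{proof}
The set $F':=F\cup\{v\}$ is not full. As $\psi$ is integer-valued, some $X$ with
$R\subseteq X\subseteq F'$ satisfies $\psi(X,F'\setminus X)\le|F|$. If $v\in X$,
then (L1) and (L2) give $\psi(X\setminus\{v\},F\setminus X)\le|F|-1$, contrary to
\eqref{eq:full}. So $v\notin X$, and
\[
 |F|\le\psi(X,F\setminus X)\le\psi(X,F'\setminus X)\le|F|.
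\]
It follows that $X$ is tight and that
$\rho(X,F'\setminus X)=\rho(X,F\setminus X)$. In particular $T\subseteq X$, so
(L3) yields
\[
 \rho(X,F'\setminus X)+\rho(T,F\setminus T)
 \ge\rho(T,F'\setminus T)+\rho(X,F\setminus X).
\]
Thus $\rho(T,F'\setminus T)\le\rho(T,F\setminus T)$. The reverse inequality is
(L2).
\end{proof}

By (L2) and (L3), the function $Y\mapsto\rho(T,Y)$ is nondecreasing and
submodular on the subsets of $V\setminus T$. Claim~\ref{clm:spanned} says that
adding any one element of $V\setminus F$ to $F\setminus T$ leaves its value
unchanged. Hence adding all of them does too, that is,
$\rho(T,V\setminus T)=\rho(T,F\setminus T)$. Since $T$ is tight,
\[
 |F|=\Psi_m(T)\ge\Psi_m(R)\ge\psi(R,F\setminus R)\ge|F|.
\]
The three inequalities use the hypothesis on $R$, (L2) and \eqref{eq:full},
respectively. This proves (1).

Now let $A\subseteq F$. As $R\subseteq F$, we have
\[
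 (V\setminus R)\cup(F\setminus A)=V\setminus(A\cap R)
 \quad\text{and}\quad
 (V\setminus R)\cap(F\setminus A)=F\setminus(A\cup R).
\]
Applying (L3) to the pairs $(R,V\setminus R)$ and $(A,F\setminus A)$, and then
using \eqref{eq:full}, we obtain
\begin{align*}
 \Psi_m(R)+|A|+m\lambda_F(A)
 &\ge\Psi_m(A\cap R)+\psi(A\cup R,F\setminus(A\cup R))\\
 &\ge\Psi_m(A\cap R)+|F|.
\end{align*}
Together with (1), this proves (2).
\end{proof}

\section{Proof of Theorems~\ref{thm:expander} and~\ref{thm:matroid}}\label{sec:upper-bound}

In this section, $\rho$ is a linking function on $V$ with $k:=\bw(\lambda)\ge1$.
By Theorem~\ref{thm:duality}, we may fix a tangle of $\lambda$ of order $k$. For
each integer $m\ge1$, set
\[
 p_m:=\min\{\Psi_m(R):R\text{ is large}\}.
\]
Since $\Psi_m(R)$ is nondecreasing in $m$ and $\Psi_m(V)=|V|$,
Lemma~\ref{lem:large}~(1) and~(3) give
\begin{equation}\label{eq:p}
 \max\{2,k\}\le p_1\le p_2\le\cdots\le|V|.
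\end{equation}

We first choose the multiplier. It must be small enough for $p_m/m$ to be at
least $k$. It must also be large enough for the tangle to orient every set whose
potential is less than $p_m$.

\begin{lemma}\label{lem:multiplier}
There is an integer $m\ge1$ such that
\begin{enumerate}
\item[(1)] $p_m\ge km$; and
\item[(2)] every $X\subseteq V$ with $\Psi_m(X)<p_m$ satisfies $\lambda(X)<k$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:p}, there is a largest integer $m\ge1$ satisfying (1). For this $m$,
\[
 p_m\le p_{m+1}<k(m+1).
\]
If $\lambda(X)\ge k$, then $|X|\ge k$ by (L1), so $\Psi_m(X)\ge k+mk>p_m$. This
proves (2).
\end{proof}

Both theorems are special cases of the following one.

\begin{theorem}\label{thm:general}
Let $\rho$ be a linking function on $V$ with $\bw(\lambda_V)=k\ge1$. Then there
is a set $F\subseteq V$ with $|F|\ge2$ such that
\[
 \lambda_F(A)\ge k\cdot\frac{|A|}{|F|}
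 \qquad\text{for all }A\subseteq F\text{ with }|A|\le|F|/2.
\]
\end{theorem}

\begin{proof}
Take $m$ from Lemma~\ref{lem:multiplier}, and let $R$ be a large set with
$\Psi_m(R)=p_m$.

\begin{claim}\label{clm:no-cover}
If $R\subseteq X\cup Y$, then $\Psi_m(X)\ge p_m$ or $\Psi_m(Y)\ge p_m$.
\end{claim}

\begin{proof}
Otherwise $\lambda(X)<k$ and $\lambda(Y)<k$ by Lemma~\ref{lem:multiplier}~(2).
Then one of $X$ and $Y$ is large by Lemma~\ref{lem:large}~(2), which contradicts
the definition of $p_m$.
\end{proof}

Claim~\ref{clm:no-cover} with $X=Y$ shows that $R$ satisfies the hypothesis of
Lemma~\ref{lem:cloud}. Let $F$ be the set which that lemma provides. Then
$|F|=p_m$, so $|F|\ge2$ by \eqref{eq:p} and $|F|\ge km$ by
Lemma~\ref{lem:multiplier}~(1).

Let $A\subseteq F$ with $|A|\le|F|/2$, and put $B:=F\setminus A$. The sets
$A\cap R$ and $B\cap R$ cover $R$. Moreover, $|A|\le|B|$ and
$\lambda_F(A)=\lambda_F(B)$. By Claim~\ref{clm:no-cover} and
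Lemma~\ref{lem:cloud}~(2),
\[
 |A|+|B|=p_m\le\max\{\Psi_m(A\cap R),\Psi_m(B\cap R)\}\le|B|+m\lambda_F(A).
\]
Therefore $\lambda_F(A)\ge|A|/m\ge k|A|/|F|$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:expander} and~\ref{thm:matroid}]
For a graph $G$, apply Lemma~\ref{lem:examples}~(1) to $A_G$ over
$\mathrm{GF}(2)$. The resulting linking function has $\lambda_F=\cutrk_{G[F]}$
for every $F\subseteq V(G)$, so Theorem~\ref{thm:general} gives
Theorem~\ref{thm:expander}. In the same way, Lemma~\ref{lem:examples}~(2) and
Theorem~\ref{thm:general} give Theorem~\ref{thm:matroid}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:balanced}]
Put $k:=\rw(G)$. An induced subgraph with at least two vertices has rank-width at
most $k$. Each of its branch-decompositions has an edge with at least a third of
the leaves on either side. Hence $\rsn_\beta(G)\le k$.

For the other inequality we may assume that $k\ge1$. Let $H$ be as in
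Theorem~\ref{thm:expander}, and let $X$ be a $\beta$-balanced set of $H$ with
$\cutrk_H(X)\le\rsn_\beta(G)$. After replacing $X$ by its complement if needed,
we have $|X|\le|V(H)|/2$. Then $\rsn_\beta(G)\ge k|X|/|V(H)|\ge\beta k$.
\end{proof}

Theorem~\ref{thm:general} also contains the theorem of Dvo\v{r}\'ak and Norin.
Replace the nonzero entries of $A_G$ by distinct indeterminates. The linking
function of Lemma~\ref{lem:examples}~(1) is then the size of a maximum matching
between $X$ and $Y$, and $\bw(\lambda)$ is the maximum matching width $\mmw(G)$.
In a graph with at least two vertices, a balanced separation $(A,B)$ of order $a$
yields a $1/3$-balanced set $X$ with $A\setminus B\subseteq X\subseteq A$. All
edges leaving $X$ meet $A\cap B$, so they contain no matching of size $a+1$. Thus
$\mmw(G)\le3\sn(G)$. Vatshelle~\cite{Vatshelle12} proved that
$\tw(G)+1\le3\mmw(G)$ for graphs with an edge, and so $\tw(G)+1\le9\sn(G)$. This
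coefficient lies between those of \cite{DN19} and~\cite{Chen26}.

\section{Proof of Theorem~\ref{thm:lower-bound}}\label{sec:lower-bound}

For a graph $G$ and a set $X\subseteq V(G)$, an edge \emph{crosses} $X$ if
exactly one of its ends lies in $X$. A \emph{cover} of $X$ is a set of vertices
meeting every edge that crosses $X$.

\begin{lemma}\label{lem:cover}
Let $G$ be a graph, let $X\subseteq V(G)$, and let $t\ge1$ be an integer.
\begin{enumerate}
\item[(1)] If $S$ is a cover of $X$, then $\cutrk_G(X)\le|S|$.
\item[(2)] If $G$ has no cycle of length less than $3t$ and $\cutrk_G(X)<t$, then
$X$ has a cover with fewer than $t$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the nonzero entries of $A_G[X,V(G)\setminus X]$ lie in a total of $|S|$
rows and columns, so its rank is at most $|S|$.

For (2), let $C$ be the bipartite graph formed by the crossing edges. If $C$ has
a cycle, then a shortest one is induced in $C$ and has length at least $3t$. It
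contains an induced matching of $C$ with $t$ edges, which gives a $t\times t$
identity submatrix. This is impossible, so $C$ is a forest. A matching in a
forest is the only perfect matching on its vertex set, and hence determines a
nonsingular submatrix. Thus every matching of $C$ has fewer than $t$ edges, and
K\H{o}nig's theorem gives the cover.
\end{proof}

We now define $G_t$. Start with $t$ vertices, called \emph{hubs}. Let
$e_1,\dots,e_s$ be a list in which every set of three hubs appears exactly $3t$
times, and put $\ell_i:=(8t)^i$ for $0\le i\le s$. For each $i\in\{1,\dots,s\}$,
add a vertex $c_i$ and join it to the three hubs of $e_i$ by paths of length
$\ell_i$ with new internal vertices. These paths are the \emph{legs} of $c_i$.
Let $J_i$ consist of $c_i$ and the internal vertices of its legs. The sets $J_i$
are pairwise disjoint, and all neighbours of $J_i$ outside $J_i$ are hubs.

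Theorem~\ref{thm:lower-bound} is the combination of the next two lemmas.

\begin{lemma}\label{lem:width}
$\rw(G_t)\ge t$.
\end{lemma}

\begin{proof}
Suppose that $T$ is a branch-decomposition of $\cutrk_{G_t}$ in which every edge
has width less than $t$. Each cycle of $G_t$ contains a leg, so it has length at
least $8t$. By Lemma~\ref{lem:cover}~(2), for each edge $f$ of $T$ we can choose
a cover $S_f$ of the corresponding cut with $|S_f|<t$.

Some hub lies outside $S_f$. Any two such hubs belong to at least $3t$ of the
triples $e_i$, and for one of these indices $J_i$ is disjoint from $S_f$. Hence
all hubs outside $S_f$ lie in one component $K_f$ of $G_t\del S_f$. Since $S_f$
is a cover, $V(K_f)$ lies entirely on one side of $f$. Orient $f$ towards that
side.

Consider three edges $f_1,f_2,f_3$ of $T$, not necessarily distinct, and pick a
hub $u_j\notin S_{f_j}$ for $j=1,2,3$. The three covers have fewer than $3t$
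vertices in total. So there is an index $i$ such that $u_1,u_2,u_3\in e_i$ and
$J_i$ avoids all three covers. It follows that

\smallskip
\noindent\quad(a) $K_{f_1}$, $K_{f_2}$ and $K_{f_3}$ have a common vertex $c_i$.
\smallskip

Some node $x$ of $T$ has all its incident edges oriented towards it. By (a), each
$K_f$ contains a vertex $c_i$ as well as a hub, so $x$ is not a leaf. Let
$f_1,f_2,f_3$ be the edges at $x$, and let $X_j$ be the set of leaves separated
from $x$ by $f_j$. The sets $X_1,X_2,X_3$ partition $V(G_t)$, and $K_{f_j}$ is
disjoint from $X_j$ for each $j$. This contradicts (a).
\end{proof}

\begin{lemma}\label{lem:separation}
Let $0<\beta\le1/3$, and let $H$ be an induced subgraph of $G_t$ with $n\ge2$
vertices. Then $H$ has a $\beta$-balanced set $X$ with
$\cutrk_H(X)\le\beta t+3$.
\end{lemma}

\begin{proof}
If $H$ contains no entire leg, put $C:=\emptyset$ and $Z:=\emptyset$. Otherwise,
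let $g$ be the largest index such that $H$ contains an entire leg of $c_g$, and
put
\[
 C:=\{c_g\},\qquad Z:=C\cup\bigl(V(H)\cap(J_1\cup\dots\cup J_{g-1})\bigr).
\]
In the second case $n\ge\ell_g$ and
$|Z|\le1+3\sum_{i=1}^{g-1}\ell_i\le7\ell_{g-1}$. So in both cases
\begin{equation}\label{eq:small-part}
 |Z|\le n/t.
\end{equation}

A cycle of $H$, or a path of $H$ between distinct hubs, contains some vertex
$c_i$ together with an entire leg of $c_i$. Then $i\le g$, and so $c_i\in Z$.
Moreover, a vertex of $H\del Z$ with a neighbour in $Z\setminus C$ must be a hub.
Consequently,

\smallskip
\noindent\quad(b) each component of $H\del Z$ is a tree with at most one hub; and

\noindent\quad(c) each edge of $H$ between $Z$ and $V(H)\setminus Z$ meets $C$ or
a hub.
\smallskip

Suppose first that some component $T$ of $H\del Z$ has at least $\beta n$
vertices. Root $T$ arbitrarily. Choose a vertex $v$, as far from the root as
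possible, whose subtree has at least $\beta n$ vertices. Start with $X=\{v\}$,
and add the subtrees of the children of $v$ one at a time, stopping as soon as
$|X|\ge\beta n$. Each of these subtrees has fewer than $\beta n$ vertices. Hence
either $|X|=1\le n/2$ or $|X|<2\beta n\le(1-\beta)n$, and $X$ is
$\beta$-balanced. By (b) and (c), the set consisting of $v$, the set $C$ and the
hub of $T$ (if there is one) is a cover of $X$. Lemma~\ref{lem:cover}~(1) gives
$\cutrk_H(X)\le3$.

We may now assume that every component of $H\del Z$ has fewer than $\beta n$
vertices. List first the components without a hub, and then the others in
nonincreasing order of size. Let $q:=\lfloor\beta t\rfloor+2$, and let $U$ be the
union of the components without a hub and the first $q$ components with a hub
(all of them, if there are fewer than $q$). At most $t$ components contain a hub,
and $\min\{1,q/t\}\ge\beta+1/t$. By \eqref{eq:small-part},
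\[
 |U|\ge\Bigl(\beta+\frac1t\Bigr)(n-|Z|)
 \ge\Bigl(\beta+\frac1t\Bigr)\Bigl(1-\frac1t\Bigr)n\ge\beta n,
\]
where the last step uses $1-\beta\ge1/t$.

Let $X$ be the union of the shortest initial segment of the list that has at
least $\beta n$ vertices. Then $X\subseteq U$ and $|X|<2\beta n$, so $X$ is
$\beta$-balanced. By (c), the hubs in $X$ together with $C$ form a cover of $X$.
Hence $\cutrk_H(X)\le q+1\le\beta t+3$.
\end{proof}

\end{document}
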